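\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Deterministic Streaming Vertex Coloring\\ Below the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic vertex coloring of an $n$-vertex graph given as a stream of edges, using $\tO(n)$ bits of memory. For maximum degree $\Delta$, a recent algorithm finds a $(1+\eta)\Delta$-coloring in $O(\eta^{-1}\sqrt{\log\Delta})$ passes [Chechik, Chen, and Zhang, 2026].

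In this paper, we replace $\Delta$ by the maximum average degree $\mad(G)$ and reduce the number of passes to $O(1/\eta)$. In particular, graphs of degeneracy $\kappa$ can be colored with $O(\kappa)$ colors in a constant number of passes, however large $\Delta$ is. We also bound the constant needed for a near-linear palette from both sides. Seven passes suffice for $O(\kappa\log^6 n)$ colors. If the stream may repeat edges, five passes do not suffice even for $\Delta^{1.004}$ colors. Our algorithms take exponential time.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm reads the edges of a graph $G=(V,E)$ on $n$ vertices in a few passes and keeps $\tO(n)$ bits of memory, where $\tO$ hides factors polylogarithmic in $n$. With randomness, one pass is enough to nearly match greedy coloring. It gives $\Delta+1$ colors for maximum degree $\Delta$ \cite{ACK19}, and $(1+o(1))\kappa$ colors for degeneracy $\kappa$ \cite{BCG20}.

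Deterministic algorithms are much weaker. Assadi, Chen and Sun \cite{ACS22} proved that they need $\exp(\Delta^{\Omega(1)})$ colors in one pass. They also obtained $O(\Delta^2)$ colors in two passes and $O(\Delta)$ colors in $O(\log\Delta)$ passes. Later, $\Delta+1$ colors were reached in $O(\log\Delta\log\log\Delta)$ passes \cite{ACGS23}. Chechik, Chen and Zhang \cite{CCZ26} then obtained $(1+\eta)\Delta$ colors in $O(\eta^{-1}\sqrt{\log\Delta})$ passes, and asked how many passes a linear palette requires.

These deterministic bounds all depend on $\Delta$, so a few vertices of high degree can make them useless. We therefore consider a stronger form of the question.

\begin{question}\label{quest}
Can a deterministic semi-streaming algorithm use a number of colors proportional to the density of the graph, in a constant number of passes? How large must the constant be?
\end{question}

\subsection{Our Results}

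Let $\mad(G)$ be the largest average degree of a subgraph of $G$, and let $\alpha$ be the arboricity. Then $\kappa\le\mad(G)\le\min\{\Delta,2\alpha,2\kappa\}$. Our algorithms need none of these parameters in advance.

\begin{theorem}\label{thm:main}
For every constant $\eta\in(0,1)$, there is a deterministic streaming algorithm that colors any simple graph $G$ with at most $\max\{\kappa+1,\,(1+\eta)\mad(G)\}$ colors, using $O(1/\eta)$ passes and $\tO(n)$ bits of space.
\end{theorem}

This improves both the palette and the pass complexity in the main theorem of \cite{CCZ26}. In terms of arboricity it gives $(2+\eta)\alpha$ colors, and cliques show that the factor $2$ is necessary. The next two results address the second part of Question~\ref{quest}.

\begin{theorem}\label{thm:seven}
There is a deterministic streaming algorithm that colors any simple graph with $1+O(\kappa\log^6 n)$ colors, using seven passes and $\tO(n)$ bits of space.
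\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Delta=\lfloor n^{0.981}\rfloor$. Consider streams in which edges may repeat and all degrees, counted with repetitions, are at most $\Delta$. For large $n$, every deterministic five-pass algorithm with $\tO(n)$ bits of space uses more than $\Delta^{1.004}$ colors on some such stream.
\end{theorem}

Two limitations should be noted. First, unlike the algorithm of \cite{CCZ26}, ours use exhaustive search and take exponential time. The searches do fit in the stated space. Second, we do not determine the exact constant. One pass separates Theorems~\ref{thm:seven} and~\ref{thm:lower}, and the first assumes that edges are distinct while the second allows repetitions.

\subsection{Related Work}

Bera and Ghosh \cite{BG18} gave a randomized $(2+\eta)\alpha$-coloring algorithm with $O(\eta^{-1}\log n)$ passes. It spends these passes on computing an orientation of small out-degree, which our algorithms never do.

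We build on several known ideas. Counting monochromatic edges for every member of a small hash family comes from \cite{ACS22}. So does the lower bound strategy of tracking the pairs that an algorithm knows to be non-edges. Storing only the edges relevant to short color lists is the idea of palette sparsification \cite{ACK19}. Our summaries use deterministic merge-and-reduce, as in \cite{BCEG07}. Lemma~\ref{lem:model} is a kind of dense model theorem, and its use of the minimax theorem follows \cite{Gow10,RTTV08}. Describing a set by a short fingerprint, as we do in Lemmas~\ref{lem:few} and~\ref{lem:game}, goes back to the container method \cite{KW82}.

\subsection{Technical Overview}

\paragraph*{Previous Approach.}
Suppose $G$ has density $d$. In one pass we can find a hash function into $d$ bins with $O(n)$ monochromatic edges, and in another we can store these conflicts \cite{ACS22}. The difficulty is that the conflicts may concentrate on some of the vertices. The algorithm of \cite{CCZ26} controls vertices individually with counters, and its memory lets it refine the bins by a factor of about $2^{\sqrt{\log\Delta}}$ per pass.

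\paragraph*{Returning to Stored Conflicts.}
We allow conflicts to concentrate, and we keep them. Let $W_t$ be the set of vertices with about $t$ conflicts. It contains an $O(1/t)$ fraction of the vertices. If it behaved like a random set, it would induce a graph of density $O(d/t)$. A second hash function would then color all but an $O(1/t)$ fraction of $W_t$. If this remainder also behaved like a random set, it would span only $O(1)$ conflicts per vertex under the \emph{first} function. Those conflicts are in memory, so we could finish without another pass.

\paragraph*{Tests.}
We replace ``behaves like a random set'' by ``has small density in each of a few large sets'', which we call tests. Since a test has about $d$ vertices, $\tO(n/d)$ bits suffice to evaluate a hash function on all tests, and one pass evaluates the whole family. Tests for $G$ come from out-neighborhoods. Conflict graphs are too sparse for this, but we show that they too have large tests, provided they come from sufficiently many pseudorandom functions.

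\paragraph*{The Lower Bound.}
An algorithm can give two vertices the same color only if it knows that they are not adjacent. In each pass, our adversary uses a late part of the stream to insert the pairs that earlier parts can no longer contain. It can do this inside a random vertex set that the algorithm has not yet seen. The first pass needs no such set, and two nested random sets handle two further passes each.

\section{Preliminaries}

\subsection{Streaming Vertex Coloring}

We assume that $n$ is large, and set $L=\lceil\log_2 n\rceil$ and $\eps=1/L$. The letter $C$ denotes a sufficiently large constant. For a multigraph $H$, let $|H|$ be its number of edges, let $e_H(T)$ be the number of edges inside $T$, and let $\rho(H)=\max_{T\ne\emptyset} e_H(T)/|T|$ be its \emph{density}. We write $\rho(U)=\rho(G[U])$ and $\rho=\rho(G)=\mad(G)/2$. Given an orientation, $\out(B)$ is the number of edges whose tail lies in $B$.

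We use Hakimi's theorem \cite{Hak65}: for integers $c_v\ge0$, a multigraph $H$ has an orientation with out-degree at most $c_v$ at every $v$ if and only if $e_H(T)\le\sum_{v\in T}c_v$ for all $T$.

To \emph{search} for an object of $\tO(n)$ bits is to enumerate all candidates and check the required conditions one by one, with the constants supplied by the existence proof. This takes $\tO(n)$ space. We may run polylogarithmically many subroutines in the same passes.

\subsection{Streaming Summaries}

The three lemmas in this section are proved in the appendix. The space bounds in the first two exclude $\tO(n)$ bits of scratch space, which parallel instances share.

\begin{lemma}\label{lem:summary}
For each $a\ge1$, let $\mathcal R_a$ be a family of $n^{O(a)}$ sets of vertex pairs, called ranges. Assume that all ranges can be enumerated in $\tO(n)$ space, and let $\sigma\ge1$. In one pass over a multigraph $H$ with $n^{O(1)}$ edges, using $\tO(1+|H|/\sigma)$ bits, we can compute a multigraph $H'$ with $|H'|=|H|$ such that
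\[
\bigl||H'\cap R|-|H\cap R|\bigr|\le\eps|H\cap R|+\sigma a\qquad\text{for all $a$ and all }R\in\mathcal R_a .
\]
\end{lemma}

We call $H'$ a \emph{summary}. In a \emph{density summary}, the ranges are the sets $\binom T2$ with $a=|T|$.

Our algorithms spend their first pass on estimating $\rho$. If $|E|\le nL^{30}$, they store $G$ and use $\kappa+1$ colors. Otherwise $\rho\ge L^{30}$. For this case, run a density summary for every power of two $\sigma\le n$, and abandon it once more than $2nL\sigma$ edges have arrived. The smallest surviving $\sigma$ is at most $\eps|E|/n\le\eps\rho$. So we obtain an integer $d$ with
\begin{equation}\label{eq:d}
L^{30}\le\rho\le d\le(1+O(\eps))\rho .
\end{equation}

Let $\cB$ be a stored family of $\tO(n)$ vertex sets. Two multigraphs are \emph{$\sigma$-close} if, for every orientation of either one, the other has an orientation with $\out'(B)\le(1+O(\eps))\out(B)+O(\sigma)$ for all $B\in\cB$.

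\begin{lemma}\label{lem:close}
Let $H$ be a simple graph and $\sigma\ge L^4$.
\begin{enumerate}[(a)]
\item If all sets in $\cB$ have size at most $m$, and $|e_{H'}(T)-e_H(T)|\le\eps e_H(T)+\sigma|T|/m$ for all $T$, then $H$ and $H'$ are $\sigma$-close.
\item In one pass and $\tO(1+|H|/\sigma)$ bits, we can compute a $\sigma$-close summary of $H$.
\end{enumerate}
\end{lemma}

\subsection{Hash Families}

\begin{definition}[pattern]
A \emph{pattern} of size $a$ is a list of nonempty vertex sets of total size $a$, together with a threshold $\tau\ge1$. Fix a number of bins $k$. Let $P(v)$ be the set of vertices $u\ne v$ that appear with $v$ in at least $\tau$ sets of the list. If there are more than $k$ such vertices, let $P(v)=\emptyset$ instead. For $h:V\to[k]$, the pair $(v,h)$ is \emph{crowded} if $h(u)=h(v)$ for at least $20L$ vertices $u\in P(v)$.
\end{definition}

\begin{lemma}\label{lem:hash}
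For every power of two $k\le n$, we can construct and evaluate in $\tO(n)$ space an indexed family $\cH_k$ of $kL^4$ functions $V\to[k]$ with the following properties.
\begin{enumerate}[(a)]
\item For $u\ne v$ and $c\in[k]$, each of the equations $h(u)=h(v)$ and $h(u)=c$ holds for at most a $(1+\eps)/k$ fraction of the functions.
\item Every pattern of size $a\le nL^{20}$ has $O(aL)$ crowded pairs in $V\times\cH_k$.
\end{enumerate}
\end{lemma}

\section{The Main Algorithm}

Theorem~\ref{thm:main} follows from two statements. The second will be derived using Theorem~\ref{thm:seven}.

\begin{lemma}\label{lem:prep}
Assume \eqref{eq:d}. For every constant integer $p\ge1$, in $O(p)$ passes and $\tO(n)$ space, we can compute a proper partial coloring with $(2+o(1))\rho$ colors whose uncolored set $W$ has $\rho(W)=O(\rho/p)$.
\end{lemma}

\begin{lemma}\label{lem:linear}
In $O(1)$ passes and $\tO(n)$ space, we can color any simple graph with $1+O(\rho)$ colors.
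\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the first pass stores $G$, we use $\kappa+1$ colors. Otherwise apply Lemma~\ref{lem:prep} with $p=\lceil C/\eta\rceil$, and color $G[W]$ with new colors by Lemma~\ref{lem:linear}. The total is $(2+o(1))\rho+O(\rho/p)\le(1+\eta)\cdot2\rho$.
\end{proof}

\subsection{Tests and List Systems}

We state four subroutines here and prove them in Section~\ref{sec:correct}.

\begin{definition}[tests]
A \emph{test family} is a nonempty family $\cB$ of nonempty vertex sets of total size $\tO(n)$. For $W\subseteq V$, let $\mu_\cB(W)=\max_{B\in\cB}|W\cap B|/|B|$.
\end{definition}

\begin{lemma}[tests for the graph]\label{lem:gtests}
Let $\rho(U)\le d\le n$ for an integer $d$. Let $1/d\le\delta\le1$ and $|U|/\delta=\tO(n)$. In one pass we can find a test family $\cB$ of $d$-sets such that, for every $W\subseteq U$ and $\mu=\mu_\cB(W)$:
\begin{enumerate}[(a)]
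\item $\rho(W)=O((\mu+\delta)d)$;
\item the edges of $G[U]$ that touch $W$ can be oriented with out-degrees at most $(1+O(\eps+\delta))d$ on $W$ and at most $(\mu+O(\eps+\delta))d$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{definition}[list system]
Let $D\ge1$. A \emph{$(k,K,D)$-system} on $U$ consists of $K$ functions $h_1,\dots,h_K$ with distinct indices in $\cH_k$, oriented subgraphs $H_1,\dots,H_K$ of $G[U]$, and at least $K/2$ \emph{live} indices for each vertex. The graph $H_j$ has out-degrees at most $D$, and its edges are monochromatic under $h_j$. It contains every such edge of $G[U]$ for which $j$ is live at both ends; these are the \emph{live edges}. We write $H$ for the multigraph $H_1+\dots+H_K$.
\end{definition}

A system on $U$ restricts to a system on any subset of $U$.

\begin{lemma}[coloring from a system]\label{lem:color}
If $W\subseteq U$ and $\rho(H[W])\le\lambda K$, then the live edges inside $W$ suffice to color $G[W]$ with $O(k(\lambda+L^2))$ colors. One can always take $\lambda=D$.
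\end{lemma}

\begin{lemma}[tests for a system]\label{lem:htests}
Suppose $|U|K\le nL^{20}$. In one pass over $H$ we can find a test family $\cB$ of $k$-sets such that $\rho(H[W])=O(KD\mu_\cB(W)+(K+D)L^4)$ for all $W\subseteq U$. For such a set $W$, the number of colors in Lemma~\ref{lem:color} is therefore
\begin{equation}\label{eq:fallback}
O\bigl(kD\,\mu_\cB(W)+k(1+D/K)L^4\bigr).
\end{equation}
\end{lemma}

\begin{lemma}[hashing]\label{lem:hashing}
Let $\rho(U)\le d$ for an integer $d\ge L^4$. Let $k\le n$ be a power of two, $L^2\le K\le k$, and $|U|K(1+d/k)=\tO(n)$. Let $\cB$ be a test family whose sets have size at least $k$. In two passes we can compute a \emph{load} $b(v)\ge0$ for each $v\in U$ such that, for every $t\ge k/d$:
\begin{enumerate}[(a)]
\item the set $\{b\le t\}$ carries a $(k,K,td/k)$-system that is stored in memory;
\item $\mu_\cB(\{b>t\})=O(1/t)$.
\end{enumerate}
\end{lemma}

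Given loads $b$, the \emph{load classes} are $W_1=\{b\le1\}$ and $W_t=\{t/2<b\le t\}$ for $t=2,4,8,\dots$. When $k\le d$, part (b) gives $\mu_\cB(W_t)=O(1/t)$.

\subsection{Algorithm Description}

Every application of Lemma~\ref{lem:color} below uses new colors.

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
We describe the passes in order.

\paragraph*{Pass 1: Counting.}
Compute $d$ as in \eqref{eq:d}, and count the monochromatic edges of every function in every family $\cH_k$. Now fix the power of two $k\in(d/2,d]$. The average count in $\cH_k$ is at most $3n$, so we can choose $k$ members $h_1,\dots,h_k$ with at most $6n$ monochromatic edges each.

\paragraph*{Pass 2: Allocating Memory.}
Orient each edge toward its larger endpoint. For every power of two $K\le k/L^4$, compute the number $o_K(v)$ of pairs $(e,j)$ such that $e$ leaves $v$, $j\le K$, and $e$ is monochromatic under $h_j$. Place $v$ in $U_K$ for the least $K$ with $o_K(v)\le K^2/2$.

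Since $\sum_v o_K(v)\le6nK$, at most $12n/K$ vertices fail this condition for a given $K$. Hence $|U_K|\le24n/K$. The $O(nL^4/k)$ vertices that are not placed span $\tO(n)$ edges. We store these in the next pass and use $O(d)$ colors for them. The sets $U_K$ are treated in parallel, so fix one of them.

\paragraph*{Pass 3: Building Tests.}
For $j\le K$, let $H_j$ contain the first $K$ edges of $G[U_K]$ out of each vertex that are monochromatic under $h_j$. Call $j$ live at $v$ if there are at most $K$ such edges out of $v$. Since $o_K(v)\le K^2/2$, this is a $(k,K,K)$-system $\mathcal A$. We do not store its edges, but $|U_K|K=O(n)$ counters let us recognize them as they arrive. Compute tests for $\mathcal A$ by Lemma~\ref{lem:htests}, and tests for $G[U_K]$ by Lemma~\ref{lem:gtests} with $\delta=1/K$.

\paragraph*{Passes 4 and 5: First Hashing.}
Apply Lemma~\ref{lem:hashing} to $U_K$, with $KL^2$ functions and the union of the two test families. The set $X=\{b>K\}$ has density $O(1/K)$ in every test. By Lemma~\ref{lem:htests}, it spans $O(|X|KL^4)=\tO(n)$ edges of $\mathcal A$. We store the live ones in pass 6, and color $X$ with $O(kL^4)$ colors by \eqref{eq:fallback}.

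Each load class $W_t$ with $t\le K$ has $\rho(W_t)\le d_t:=\lceil Cd/t\rceil$ by Lemma~\ref{lem:gtests}(a). It also carries a stored $(k,KL^2,2t)$-system $\mathcal A_t$. Compute tests for $\mathcal A_t$ in memory.

\paragraph*{Passes 6 and 7: Second Hashing.}
Apply Lemma~\ref{lem:hashing} to each $W_t$, with density bound $d_t\ge L^4$, with $L^2$ functions, and with the tests for $\mathcal A_t$. The vertices of new load at most $k/d_t$ carry a $(k,L^2,1)$-system and take $O(kL^2)$ colors. The others have density $O(d_t/k)=O(1/t)$ in the tests for $\mathcal A_t$. By \eqref{eq:fallback}, the system $\mathcal A_t$ colors them with $O(kL^4)$ colors.

There are $O(L^2)$ pairs $(K,t)$, so we use $O(kL^6)=O(\kappa L^6)$ colors in total.
\end{proof}

To remove the polylogarithmic factor, we hash once more. This makes the palettes of the load classes decrease geometrically.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
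Assume \eqref{eq:d}. Choose powers of two $t^*\in[L^6,2L^6)$ and $k\in(d/(2L^{12}),d/L^{12}]$. All calls below use $k$ bins, $K=L^{12}$ functions and $\delta=1/t^*$.

Compute tests for $G$ and apply Lemma~\ref{lem:hashing} to $V$. The set $\{b>t^*\}$ induces a graph of density $O(d/L^6)$, so Theorem~\ref{thm:seven} colors it with $O(d)$ colors. Each load class $W_t$ with $t\le t^*$ has $\rho(W_t)\le d_t:=\min\{d,\lceil Cd/t\rceil\}$ and carries a stored $(k,K,td/k)$-system $\mathcal A_t$. We treat these classes in parallel.
\begin{enumerate}[(i)]
\item Compute tests for $G[W_t]$ and apply Lemma~\ref{lem:hashing}, both with density bound $d_t$. Color the vertices of load at most $t^{3/4}$ with $O(d/t^{1/4}+kL^2)$ colors. The rest induce a graph of density at most $d_t':=\lceil C'd/t^{7/4}\rceil$, for a constant $C'$.
\item Apply Lemma~\ref{lem:hashing} to the rest, with density bound $d_t'$ and the tests for $\mathcal A_t$. Color the vertices of load at most $t^{3/2}$ with $O(d/t^{1/4}+kL^2)$ colors.
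\item The remaining vertices have density $O(t^{-3/2})$ in the tests for $\mathcal A_t$. By \eqref{eq:fallback}, they take $O(d/t^{1/2}+kL^4+tdL^4/K)$ colors.
\end{enumerate}
All calls are valid because $d_t,d_t'\ge k\ge K$. The class $W_t$ uses $O(d/t^{1/4}+d/L^2)$ colors. Summing over the powers of two $t\le t^*$ gives $O(d)$.
\end{proof}

It remains to obtain the leading constant. In each round below, all uncolored vertices take a color, and one endpoint of each conflict gives up its color. That endpoint may have been colored in an earlier round.

\begin{proof}[Proof of Lemma~\ref{lem:prep}]
Choose a power of two $k\in(d/(2L^2),d/L^2]$, and let $K=\lceil2d/k\rceil=\Theta(L^2)$. The palette is $[K]\times[k]$, and we call the first coordinate of a color its \emph{block}. Compute tests $\cB$ for $G$ with $\delta=\eps$.

Start with $W=V$ and run $p$ rounds of three passes each. We show that a round changes $\mu=\mu_\cB(W)$ to at most $\mu-\mu^2/2+o(1)$. The map $x\mapsto x-x^2/2$ is increasing on $(0,1]$ and raises $1/x$ by at least $1/2$. So in the end $\mu\le2/p+o(1)$, and Lemma~\ref{lem:gtests}(a) completes the proof.

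\paragraph*{Step 1: Choosing Blocks.}
Let $G_W$ consist of the edges that touch $W$. In the orientation of Lemma~\ref{lem:gtests}(b), every test satisfies
\[
\out(B)\le d|B\cap W|+\mu d|B\setminus W|+o(d^2)\le(2\mu-\mu^2+o(1))d^2 .
\]
Colored vertices keep their blocks. Suppose each vertex of $W$ picks a random block, and let $G^*$ consist of the edges of $G_W$ with both ends in one block. Each edge of $G_W$ lies in $G^*$ with probability $1/K$. At most $2d^2$ edges have their tail in $B$, and each vertex meets at most $3d$ of them. By McDiarmid's inequality, the number of them in $G^*$ exceeds its mean by $\eps d^2/K$ with probability $\exp(-\Omega(\eps^2d/K^2))$. Together with a Chernoff bound, this shows that some assignment has the following properties.
\begin{enumerate}[(i)]
\item $G^*$ has an orientation with $\out(B)\le(2\mu-\mu^2+o(1))d^2/K$ for all tests $B$.
\item Each block receives at most $2d/K$ vertices of $W\cap B$, for all tests $B$.
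\end{enumerate}
To find one, summarize $G_W$ by Lemma~\ref{lem:summary} with $\sigma=\eps d/K$. Each set $T$ and labeling $T\to[K]$ gives a range in $\mathcal R_{|T|}$, consisting of the pairs with equal labels. For every assignment, Lemma~\ref{lem:close}(a) shows that $G^*$ is $(\eps d^2/K)$-close to the corresponding part of the summary. So we can search on the summary, which changes only the $o(1)$ term in (i). By (ii), no block ever holds more than $M=2pd/K$ vertices of a test.

\paragraph*{Step 2: Choosing Colors.}
For $i\in[K]$ and $h\in\cH_k$, let $G_{i,h}$ be the set of edges in block $i$ that become monochromatic if each $v\in W$ in that block takes the color $(i,h(v))$. Orient these graphs as in (i), and draw $h_1,\dots,h_K$ independently from $\cH_k$. By Lemma~\ref{lem:hash}(a) and $Kk\ge2d$, the sum
\[
Y_B=\sum_{i=1}^K\min\{M,\ \out_{G_{i,h_i}}(B)\}
\]
has mean at most $(\mu-\mu^2/2+o(1))d$. By Hoeffding's inequality, with high probability no $Y_B$ exceeds its mean by more than $O(M\sqrt{KL})=o(d)$. With probability at least $1/2$, we also have $\sum_i|G_{i,h_i}|=O(nK)$.

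In one pass, compute $(\eps d/K)$-close summaries of all graphs $G_{i,h}$. These $\tO(d)$ graphs have $\tO(nd)$ edges in total, so the space is $\tO(n)$. Search the summaries for functions and orientations that satisfy the bounds above. Passing between graphs and summaries changes the bound on $Y_B$ by $o(d)$.

\paragraph*{Step 3: Resolving Conflicts.}
Store the chosen graphs $G_{i,h_i}$ in one pass, and search for orientations with $Y_B\le(\mu-\mu^2/2+o(1))d$ for all $B$. Assign the colors, and uncolor the tail of every stored edge. The partial coloring is proper again, and each test $B$ has at most $Y_B$ uncolored vertices.
\end{proof}

\subsection{Proof of Correctness}\label{sec:correct}

We begin with the coloring and hashing subroutines.

\begin{proof}[Proof of Lemma~\ref{lem:color}]
Order $W$ so that each vertex has at most $2\lambda K$ live edges to earlier vertices. Call $j$ \emph{good} for $v$ if it is live and at most $8\lambda$ of these edges lie in $H_j$. Each vertex has at least $K/4$ good indices. By random sampling, there are indices $j_1,\dots,j_{CL}$ such that each vertex has at least $CL/8$ positions $i$ with $j_i$ good.

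Let each $v$ choose such a position $i$ at random and join the class $(i,h_{j_i}(v))$. An earlier neighbor in the same class is joined to $v$ by a live edge of $H_{j_i}$, and it chose $i$ with probability at most $8/(CL)$. By a Chernoff bound, all $CLk$ classes are $O(\lambda/L+L)$-degenerate with positive probability. Search for such choices, and color each class greedily with its own colors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hashing}]
Let $G_h$ consist of the edges of $G[U]$ that are monochromatic under $h\in\cH_k$. In the first pass, compute a $d$-close summary of every $G_h$. Since $\sum_h|G_h|\le2L^4d|U|$, this takes $\tO(n)$ space.

For the analysis, orient $G[U]$ with out-degrees at most $d$. By Lemma~\ref{lem:hash}(a) and Markov's inequality, at least $95\%$ of the functions are \emph{small}, meaning $|G_h|\le40|U|d/k$. For each test $B$, at least $95\%$ satisfy $\out_{G_h}(B)\le40|B|d/k$. Sample $K$ small functions without replacement. By Hoeffding's inequality, with positive probability:
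\begin{equation}\label{eq:most}
\text{for each test $B$, at least $3K/4$ of the chosen graphs have }\out(B)=O(|B|d/k).
\end{equation}
Since $d\le|B|d/k$, the existence of orientations satisfying \eqref{eq:most} transfers between graphs and summaries, up to the constant. We may therefore search the summaries for $K$ small functions with this property. In the second pass we store their graphs, and then search for orientations satisfying \eqref{eq:most}.

Let $b(v)$ be the least number such that $v$ has out-degree at most $b(v)d/k$ in at least $K/2$ stored graphs. For (a), call an index live at $v$ if the out-degree is at most $td/k$, and keep the edges out of $v$ for live indices. For (b), a vertex of $B$ with $b(v)>t$ has out-degree above $td/k$ in at least $K/4$ of the graphs counted in \eqref{eq:most}. Summing over those graphs gives $|B\cap\{b>t\}|\cdot\frac K4\cdot\frac{td}k=O(K|B|d/k)$.
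\end{proof}

Both constructions of tests start with one set per vertex. The next lemma reduces their number.

\begin{lemma}\label{lem:few}
Let $(B_v)_{v\in U}$ be random $m$-subsets of $V$, and let $n^{-2}\le\delta\le1$. There is a nonempty family $\cB$ of $m$-sets, of total size $m+\tO(|U|/\delta)$, such that for all $S\subseteq U$ and $W\subseteq V$,
\[
\sum_{v\in S}\E\frac{|B_v\cap W|}{m}\le\bigl((1+\eps)\mu_\cB(W)+\delta\bigr)|S|+\delta|W| .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the sum of the distributions of the $B_v$, and let $\lambda=L^6/(\delta m)$. Form $\cB$ from $\lceil\lambda|U|\rceil$ independent samples of $\nu/|U|$. For a list $F$ of $a$ vertices and an integer $\tau$, let $\mathcal C(F,\tau)$ be the family of $m$-sets containing at least $\tau$ entries of $F$. There are $n^{O(a)}$ such families, and $\cB$ misses $\mathcal C$ with probability at most $e^{-\lambda\nu(\mathcal C)}$. So we can fix $\cB$ that meets every $\mathcal C(F,\tau)$ of measure at least $CaL/\lambda$.

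Fix $W$, and let $\theta_0=(1+\eps)\mu_\cB(W)+\delta$. For $\theta>\theta_0$, let $g(\theta)$ be the measure of the sets $B$ with $|B\cap W|\ge\theta m$. If $g(\theta)>0$, then $|W|\ge\theta m$. Let $F$ consist of $a=\lceil CL^3|W|/(\theta m)\rceil$ random elements of $W$. By Chernoff bounds, for some outcome and threshold, $\mathcal C(F,\tau)$ has measure at least $g(\theta)/2$ and contains no member of $\cB$. Hence $g(\theta)=O(aL/\lambda)=O(\delta|W|/(\theta L^2))$. The sum in the statement is at most $\theta_0|S|+\int_{\theta_0}^\infty g(\theta)\,d\theta$. Since $g$ vanishes above $1$ and $\theta_0\ge n^{-2}$, the integral is at most $\delta|W|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gtests}]
Orient $G[U]$ with out-degrees at most $d$, and let $B_v$ be a $d$-set containing the out-neighbors of $v$. Take $\cB$ from Lemma~\ref{lem:few}. For $W\subseteq T\subseteq U$, the choices $S=W$ and $S=T\setminus W$ give
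\begin{align*}
e_G(W)&\le2(\mu_\cB(W)+\delta)d|W|,\\
e_G(T)-e_G(T\setminus W)&\le d|W|+\mu_\cB(W)d|T\setminus W|+(\eps+\delta)d|T| .
\end{align*}
Compute a density summary of $G[U]$ with $\sigma=\delta d$, in $\tO(|U|/\delta)$ space. Passing between the graph and the summary changes only the constants in front of $\mu_\cB(W)+\delta$ in the first inequality and $\eps+\delta$ in the second. So a search on the summary finds a family satisfying both, with larger constants. The first inequality, applied to subsets of $W$, gives (a). The second, applied to $W\cap T$, gives (b) by Hakimi's theorem.
\end{proof}

In a list system, out-neighborhoods may be much smaller than $k$. The next lemma provides large substitutes for them. It is the only place where Lemma~\ref{lem:hash}(b) is needed.

\begin{lemma}\label{lem:model}
For every $(k,K,D)$-system on $U$ with $|U|K\le nL^{20}$, there are random $k$-sets $(B_v)_{v\in U}$ such that, for all $W\subseteq U$,
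\[
e_H(W)\le8KD\sum_{v\in W}\E\frac{|B_v\cap W|}{k}+O((K+D)L^4)\,|W| .
\]
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to fix a distribution of $W$ and find deterministic sets $B_v$ for which the inequality holds in expectation. Write
\[
w_v=\Pr[v\in W],\qquad w=\sum_vw_v=\E|W|,\qquad p_v(u)=\Pr[u\in W\mid v\in W],
\]
ignoring vertices with $w_v=0$. Let $B_v$ consist of the $k$ vertices with the largest $p_v(u)$, and let $s_v$ be the smallest of these values. An edge $v\to u$ contributes $w_vp_v(u)$ to $\E\,e_H(W)$, and out-degrees in $H$ are at most $KD$.

The edges with $p_v(u)\le8s_v$ contribute at most $8KD\sum_vw_vs_v$. This is at most the expectation of the first term on the right. The edges with $p_v(u)\le1/K$ or $w_v\le w/(nK)$ contribute at most $2Dw$. The other edges fall into $O(L^2)$ classes, each defined by $w_v\in[\theta,2\theta)$ and $p_v(u)\in[\pi,2\pi)$. It remains to show that each class contributes $O((K+D)L^2w)$.

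Fix a class and a tail $v$ of one of its edges, so that $\pi>4s_v$. Both ends of an edge in the class lie in $W$ with probability at least $\theta\pi$. For $u\notin B_v$, both $u$ and $v$ lie in $W$ with probability at most $2\theta s_v<\theta\pi/2$. Form a pattern from $q=\lceil CL/(\theta\pi)\rceil$ independent samples of $W$, with threshold $\frac34q\theta\pi$, discarding empty samples. By Chernoff's and Markov's inequalities, some outcome has size $a\le2qw$ and the following property. For every tail $v$, the set $P(v)$ lies in $B_v$ and contains all out-neighbors of $v$ in the class.

There are $O(aL)$ crowded pairs $(v,h_j)$ with $v\in U$. This is Lemma~\ref{lem:hash}(b) when $a\le nL^{20}$, and otherwise it holds because $|U|K\le a$. Each crowded pair accounts for at most $D$ edges, so these edges contribute $O(aL\cdot D\cdot\theta\pi)=O(DL^2w)$. Each other pair accounts for fewer than $20L$ edges of the class, so these edges contribute at most $20LKw$.
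\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:htests}]
Apply Lemma~\ref{lem:few}, with $\delta=1/K$ and $S=W$, to the sets of Lemma~\ref{lem:model}. This gives a test family with $e_H(W)=O(KD\mu_\cB(W)+(K+D)L^4)|W|$ for all $W\subseteq U$. A density summary of $H$ with $\sigma=D$ takes $\tO(|U|K)$ space and preserves this condition up to the constant. So we can search for the family. The density bound follows because $\mu_\cB$ is monotone.
\end{proof}

\section{A Lower Bound for Five Passes}

We now prove Theorem~\ref{thm:lower}. Fix a deterministic algorithm with $S$ bits of memory, where $n\le S=\tO(n)$. Its output is determined by its final memory state. We omit the rounding of large parameters.

\subsection{Rich Families}

\begin{definition}
A \emph{$(d,\omega)$-bundle} is a union of $d$ edge-disjoint matchings with $\omega$ edges each. A family $\cF$ of edge sequences is \emph{$(M,d,\omega)$-rich on $U$} if, for any collection of at most $2^M$ such bundles in $U$, some member of $\cF$ shares an edge with each of them.
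\end{definition}

We use three facts.
\begin{enumerate}[label=(F\arabic*)]
\item If a graph has no $(d,\omega)$-bundle, then deleting fewer than $2\omega$ vertices leaves fewer than $d\omega$ edges and maximum degree less than $d$. To see this, remove matchings of size $\omega$ while possible, and delete the endpoints of a maximal matching in what is left.
\item If an $(M+S,d,\omega)$-rich family is split into $2^S$ classes, then some class is $(M,d,\omega)$-rich. Otherwise the union of the collections that defeat the classes would defeat the family.
\item For $M\ge1$, the graphs of maximum degree at most $C(nM/(d\omega)+L)$ form an $(M,d,\omega)$-rich family on $V$. Indeed, a random graph with edge probability $\min\{1,(M+1)/(d\omega)\}$ meets $2^M$ given bundles with probability at least $1/2$, and obeys the degree bound with high probability.
\end{enumerate}

Consider the following game, for a family $\cF$, a vertex set $T$ and a graph $\Lambda$. There are up to $r=\omega/(100L)$ moves. In each move, Offerer presents a $(d,\omega)$-bundle in $T$ that is edge-disjoint from $\Lambda$, and Chooser picks one of its edges. Chooser wins if a single member of $\cF$ contains all picked edges.

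\begin{lemma}\label{lem:game}
Let $1/\beta$ and $d$ be positive integers and $L^2\le\omega\le S$. Set $\lambda=S/(\beta\omega)$ and $\omega'=\omega/(100\beta)$. Suppose $\cF$ is $(S,\lambda d,\omega')$-rich on $U$. Let $T$ contain each vertex of $U$ independently with probability $\beta$. Then there is a graph $\Lambda$ on $U$, of maximum degree at most $\lambda d$, such that Chooser has a winning strategy with probability at least $1-n^{-2}$ over $T$.
\end{lemma}

We call $\Lambda$ the \emph{lock} of $\cF$. It does not depend on $T$.

\begin{proof}
Suppose that no $\Lambda$ works. For each $\Lambda$ of maximum degree at most $\lambda d$, fix an $r$-move winning strategy for Offerer on every $T$ where he has one. For a sequence $F$ of pairs, let $\mathcal E_F$ be the event that Offerer has such a strategy and $F$ is a legal sequence of replies to it. If $|F|<r$ and $\Pr[\mathcal E_F]>0$, let $Q_F(T)$ be his next offer, and define
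\[
\Gamma(\Lambda,F)=\{e:\Pr[e\in Q_F(T)\mid\mathcal E_F]\ge n^{-2}\}.
\]
This graph is edge-disjoint from $\Lambda$. By a union bound over pairs, it contains $Q_F(T)$ with probability at least $1/2$ given $\mathcal E_F$.

\begin{claim}
For every such $\Lambda$ and every $X\in\cF$, there is a sequence $F$ with $|F|<r$ such that $\Gamma(\Lambda,F)$ is edge-disjoint from $X$ and contains a $(d/\beta,\omega')$-bundle.
\end{claim}

\begin{proof}[Proof of claim]
Start with $F$ empty. While $X$ has an edge in $\Gamma(\Lambda,F)$, append that edge to $F$. Throughout, $\Pr[\mathcal E_F]\ge n^{-2(|F|+1)}$. The length of $F$ cannot reach $r$, since Chooser would then beat a winning strategy. So the process stops at a graph $\Gamma$ that is edge-disjoint from $X$. Moreover, $\Gamma[T]$ contains a $(d,\omega)$-bundle with probability at least $n^{-2r}/2\ge2^{-\omega/50-1}$.

Suppose $\Gamma$ has no $(d/\beta,\omega')$-bundle. By (F1), deleting a set $Z$ of fewer than $2\omega'$ vertices leaves a graph $\Gamma'$ with fewer than $d\omega/(100\beta^2)$ edges. Since $\E|Z\cap T|\le\omega/50$, we have $|Z\cap T|\ge\omega/2$ with probability at most $2^{-\omega/2}$. Outside this event, a $(d,\omega)$-bundle in $\Gamma[T]$ has at least $d\omega/2$ edges in $\Gamma'[T]$. As its degrees are at most $d$, these edges contain at least $(d\omega/4)^a$ ordered matchings of size $a=\omega/8$. The expected number of such matchings in $\Gamma'[T]$ is at most $(\beta^2|\Gamma'|)^a\le(d\omega/100)^a$. So $\Gamma[T]$ contains a bundle with probability at most $2^{-\omega/2}+25^{-\omega/8}$, a contradiction.
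\end{proof}

Given $X\in\cF$, start with $\Lambda$ empty and apply the claim $S/\omega$ times. Each time, add to $\Lambda$ the lexicographically first $(d/\beta,\omega')$-bundle in $\Gamma(\Lambda,F)$. The result is a $(\lambda d,\omega')$-bundle that $X$ misses. It is determined by the $S/\omega$ sequences $F$, so at most $n^{2rS/\omega}\le2^S$ bundles arise as $X$ varies. This contradicts richness.
\end{proof}

\subsection{Windows and Segments}

A \emph{window} is an interval of the stream together with a family of possible contents. Its \emph{cost} is the largest degree in any of these contents. Suppose the memory state at the start of a window in some pass has been fixed. To \emph{freeze} that pass is to shrink the family so that the state at the end of the window is fixed too. By (F2), this can be done while losing only $S$ in the richness parameter $M$.

Let $\gamma=\Theta(n^{-1/200})$ be a power of $1/2$. We apply Lemma~\ref{lem:game} at two levels:
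\[
\begin{array}{llll}
\text{level 1:}&T_1\subseteq V,&\beta_1=\gamma^2,&\omega_1=\gamma^2n/L^4;\\
\text{level 2:}&T_2\subseteq T_1,&\beta_2=\gamma,&\omega_2=\gamma^3n/L^2.
\end{array}
\]
The lemma defines $\omega_i'$ and $\lambda_i$, and both $\lambda_i$ are $\tilde\Theta(\gamma^{-4})$. We will have $|T_1|=(1+o(1))\gamma^2n$ and $|T_2|=(1+o(1))\gamma^3n$.

A \emph{level-1 $d$-window} starts with the $(3S,\lambda_1d,\omega_1')$-rich family of (F3). Its cost is $O(\gamma^4n/d+L)$. After freezing at most two passes, Lemma~\ref{lem:game} gives it a lock. We call $T_1$ \emph{good} for the window if Chooser wins and the lock has degree at most $2\gamma^2\lambda_1d$ inside $T_1$. By a Chernoff bound, this has probability at least $1-2n^{-2}$.

The next lemma builds windows that are rich on $T_1$, even though two passes were frozen before $T_1$ was chosen.

\begin{lemma}\label{lem:level2}
For $1\le d\le n^{0.1}$, there is a concatenation of $\tO(\gamma^4n/d)$ level-1 windows, of total cost $\tO(\gamma^4n/d)$, with the following property. If $T_1$ is good for all of them, then their concatenated contents form a $(3S,\lambda_2d,\omega_2')$-rich family on $T_1$.
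\end{lemma}

We call this concatenation a \emph{level-2 $d$-window}.

\begin{proof}
Let $D=\lambda_2d$. For each $a=D,2D,4D,\dots$ up to $C\gamma^2nL^2$, let $d_a=\lfloor a\omega_1/(2SL^4)\rfloor$. Then $d_a=\tilde\Theta(\gamma^2a)$ and $1\le d_a\le a$. For good $T_1$, the lock of a $d_a$-window has at most $2\gamma^4\lambda_1d_an\le a\omega_1$ edges inside $T_1$.

Take enough $d_a$-windows to allow $3Sa/D+1$ moves in total. This needs $\tO(a/(\gamma^2D))$ windows, each of cost $\tO(\gamma^2n/a)$. Over all $a$, the number of windows and their total cost are both $\tO(n/D)$.

Now consider at most $2^{3S}$ bundles in $T_1$ with parameters $(D,\omega_2')$. We act as Offerer against the winning strategies of the windows. Among the bundles not yet hit by a picked edge, let $f(e)$ be the fraction that contain $e$. Then $f$ sums to $D\omega_2'$ in total, and to at most $D$ at each vertex. Pairs with $f(e)<D\omega_2'/|T_1|^2$ carry at most half of the total. Hence, for one of our values $a$, the graph $Q=\{e:D/a\le f(e)<2D/a\}$ has $\Omega(a\omega_2'/L)=\Omega(aL\omega_1)$ edges. Its degrees are at most $a$.

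Take a window for this $a$ that has moves left. Removing its lock from $Q$ leaves more than $3a\omega_1$ edges, so by (F1) a $(d_a,\omega_1)$-bundle remains. Offer it. Whichever edge is picked, the number of bundles not yet hit is multiplied by at most $1-D/a$. So each $a$ is used at most $3Sa/D+1$ times before all bundles are hit. Finally, each window has a member containing the edges picked in its game.
\end{proof}

A \emph{level-$i$ segment of capacity $D$} consists of $\tO(d)$ level-$i$ $d$-windows for each power of two $d\le D$, enough to allow $d|T_i|$ moves. Its lock is the union of their locks, and has degree $\tO(\gamma^{-4}D^2)$. For the capacities used below, its cost is $\tO(\gamma^4n)$.

\begin{lemma}\label{lem:cover}
Suppose Chooser wins on $T_i$ in every window of such a segment. Let $Q$ be a graph on $T_i$ of maximum degree at most $D$. Then we can choose the contents of the windows, and a set $Z$ of $O(L\omega_i)$ vertices, so that every edge of $Q$ appears in the segment, lies in its lock, or touches $Z$.
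\end{lemma}

\begin{proof}
Remove the lock from $Q$, and go through the powers of two $d\le D$ in decreasing order. At the start of stage $d$, the remaining graph has degrees less than $2d$, and hence at most $d|T_i|$ edges. While it contains a $(d,\omega_i)$-bundle, offer that bundle to a $d$-window and remove the picked edge. Then use (F1) to bring the degrees below $d$, by moving fewer than $2\omega_i$ vertices to $Z$. After stage $1$ no edge remains.
\end{proof}

We say that these contents \emph{cover} $Q$.

\subsection{The Adversary}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The stream has six parts, in the order
\[
E_0,\ E_5,\ E_4,\ E_3,\ E_2,\ E_1 .
\]
The part $E_0$ is a single window with the $(5S,\gamma^{-7},\omega_2)$-rich family of (F3), and has cost $\tO(\gamma^4n)$. The parts $E_5,E_4$ are level-2 segments, and $E_3,E_2$ are level-1 segments. Write $\Lambda_i$ for the lock of $E_i$.

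The capacity of $E_5$ is $\gamma^{-7}$. For $i=4,3,2$, the capacity of $E_i$ is the degree bound for $\Lambda_{i+1}$. Up to polylogarithmic factors, these capacities are $\gamma^{-18}$, $\gamma^{-40}$ and $\gamma^{-84}$, and $\Lambda_2$ has degree $\tO(\gamma^{-172})=\tO(n^{0.86})$. We will set $E_1=\Lambda_2$. So all degrees in the stream are $\tO(\gamma^4n)=\tO(n^{0.98})$, which is less than $\Delta$. There are fewer than $n$ windows in total, which justifies the union bounds below.

In pass $i$, we freeze all windows before $E_i$ from left to right, and then fix the contents of $E_i$. The later parts are fixed already, so the state at the end of the pass is determined.
\begin{enumerate}[label=\textbf{Pass \arabic*.},leftmargin=*]
\item Freeze $E_0$ and all level-1 windows, including those inside $E_5$ and $E_4$. Lemma~\ref{lem:game} gives $\Lambda_2$. Set $E_1=\Lambda_2$.
\item Freeze $E_0$ and the level-1 windows in $E_5,E_4,E_3$, and obtain the locks of the latter. Choose $T_1$ of typical size that is good for every level-1 window. Fix $E_2$ to cover $\Lambda_3[T_1]$. By Lemma~\ref{lem:level2}, the level-2 windows are now rich on $T_1$ with $M=3S$.
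\item Freeze $E_0$ and each level-2 window as a whole. Lemma~\ref{lem:game} gives $\Lambda_4$, a graph on $T_1$. Fix $E_3$ to cover $\Lambda_4$.
\item Freeze $E_0$ and the level-2 windows of $E_5$, and obtain $\Lambda_5$. Choose $T_2$ of typical size on which Chooser wins in every level-2 window. We also require that $T_2$ contain only $o(|T_2|)$ of the $o(|T_1|)$ vertices set aside by the two earlier covers. A random choice works with high probability. Fix $E_4$ to cover $\Lambda_5[T_2]$.
\item Freeze $E_0$, and let $\Lambda_0$ be the graph of pairs that lie in no remaining member of its family. The family is still rich with $M=0$, so $\Lambda_0$ has no $(\gamma^{-7},\omega_2)$-bundle. By (F1), setting aside $2\omega_2$ vertices brings its degrees below $\gamma^{-7}$. Fix $E_5$ to cover what remains of $\Lambda_0[T_2]$.
\end{enumerate}

The output is now the same for all remaining contents of $E_0$. Only $o(|T_2|)$ vertices of $T_2$ have been set aside. Consider a pair of the other vertices of $T_2$. Either it appears in a possible content of $E_0$, or it lies in $\Lambda_0$. In the second case it appears in $E_5$ or lies in $\Lambda_5$. Continuing in this way, it appears in one of $E_5,E_4,E_3,E_2$, or it lies in $\Lambda_2=E_1$. So every such pair is an edge of some stream with this output, and must receive two different colors. The output therefore has $\Omega(\gamma^3n)=\Omega(n^{0.985})$ colors, which exceeds $\Delta^{1.004}$.
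\end{proof}

\section{Open Problems}

\paragraph*{The Exact Constant.}
Do six passes suffice for $\Delta^{1+o(1)}$ colors? Does Theorem~\ref{thm:lower} hold when every edge appears only once?

\paragraph*{Degeneracy.}
Theorem~\ref{thm:main} gives $(2+\eta)\kappa$ colors, while randomized algorithms achieve $(1+o(1))\kappa$. We do not know whether a deterministic constant-pass algorithm can beat the factor $2$.

\paragraph*{Running Time.}
It remains open whether suitable tests and hash families can be found in polynomial time.

\appendix

\section{Proof of Lemma~\ref{lem:summary}}

Cut the stream into $O(L)$ pieces of lengths $1,2,4,\dots$ and summarize each separately. For a piece of length at most $M$, let $b=\lceil ML^7/\sigma\rceil$. Keep $O(L)$ buffers, where buffer $i$ holds edges of weight $2^i$ and new edges enter buffer $0$. When a buffer has $2b$ edges, pair them up, move one edge of each pair to the next buffer, and discard the other. The summary is the final content of the buffers.

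Suppose a full buffer $i$ has $y$ edges in a range $R\in\mathcal R_a$. Under random choices, the weight of $R$ changes by $2^i$ times a sum of at most $y$ independent signs. By Hoeffding's inequality and a union bound, some choice makes this sum at most $\sqrt{CyaL}\le y/L^3+CaL^4$ in absolute value, for all ranges at once. We search for such a choice.

Buffer $i$ fills at most $M/(2^ib)$ times. If weight $Y_i$ of $R$ enters it, it causes a total error $x_i\le Y_i/L^3+CaL^4M/b$, and $Y_{i+1}\le Y_i+x_i$. Thus $\sum_ix_i=O((Y_0+\sigma a)/L^2)$. Summing over the pieces proves the lemma. \qed

\section{Proof of Lemma~\ref{lem:close}}

For a probability distribution $z$ on $\cB$, let $w_v=\sum_{B\ni v}z_B$ and $T_\theta=\{v:w_v>\theta\}$. Define
\[
\Phi_H(z)=\sum_{uv\in H}\min\{w_u,w_v\}=\int_0^1e_H(T_\theta)\,d\theta .
\]
This is the minimum of $\sum_Bz_B\out(B)$ over all orientations of $H$. By the minimax theorem, $H$ has a fractional orientation with $\out(B)\le y_B$ for all $B$ if and only if $\Phi_H(z)\le\sum_Bz_By_B$ for all $z$. Independent rounding then gives an orientation with $\out(B)\le(1+\eps)y_B+O(L^2)$. So it suffices to show that, for every $z$, each of $\Phi_H(z)$ and $\Phi_{H'}(z)$ is at most $1+O(\eps)$ times the other, plus $O(\sigma)$.

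For (a), integrate the hypothesis and use $\int_0^1|T_\theta|\,d\theta=\sum_vw_v\le m$.

For (b), a multiset of $a$ members of $\cB$ and a threshold define the set $T$ of vertices covered at least that many times. Let $\mathcal R_a$ consist of the resulting ranges $\binom T2$, for $a\le n^4$. Each is described by $\tO(n)$ bits. Apply Lemma~\ref{lem:summary} with parameter $\sigma/L^4$.

For $\theta\ge n^{-3}$, draw $a=\lceil CL^3/\theta\rceil$ sets from $z$ and use the threshold $(1-\eps/2)\theta a$. By Chernoff bounds, some outcome has $T_\theta\subseteq T\subseteq T_{(1-\eps)\theta}$. Hence
\[
e_{H'}(T_\theta)\le(1+O(\eps))\,e_H(T_{(1-\eps)\theta})+O\bigl(\sigma/(\theta L)\bigr),
\]
and the same holds with $H$ and $H'$ exchanged. Integrate over $\theta\in[n^{-3},1]$. Smaller values of $\theta$ contribute at most $1$, because $|H'|=|H|\le n^2$. \qed

\section{Proof of Lemma~\ref{lem:hash}}

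First choose the $kL^4$ functions independently and uniformly. We list bad events whose probabilities sum to $o(1)$.
\begin{enumerate}[(i)]
\item Part (a) fails for a given equation. By a Chernoff bound, this has probability $e^{-\Omega(L^2)}$.
\item A given set $X$ with $|X|\le k$ has at least $k$ \emph{full bins}, meaning pairs $(h,c)$ with $|X\cap h^{-1}(c)|\ge10L$. Any $k$ specified bins are all full with probability at most $\bigl(\binom k{10L}k^{-10L}\bigr)^k\le n^{-10k}$. There are at most $n^{4k}$ choices of $X$ and the bins.
\item For a given pattern of size $a\le nL^{20}$ and a given subset $A$ of its vertices, every set $P(v)\setminus A$ has fewer than $k$ full bins, and yet more than $CaL$ pairs $(v,h)$ with $v\in A$ have $(h,h(v))$ full for $P(v)\setminus A$. Condition on all hash values outside $A$. If the first condition holds, the number of such pairs is a sum of independent indicators with mean at most $|A|\le a$. So this event has probability at most $2^{-CaL}$. There are $n^{O(a)}$ choices of the pattern and $A$.
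\end{enumerate}
Suppose no bad event occurs, and fix a pattern. Let $A$ contain each of its vertices with probability $1/2$. A crowded pair is then counted in (iii) with probability at least $1/4$. So there are at most $4CaL$ crowded pairs, which proves (b).

To obtain a short description, we use Nisan's generator \cite{Nis92}. For $N\le2^w$, it fools, with error $2^{-w}$, every read-once branching program that has $w$ bits of state and reads $N$ blocks of $w$ bits. Its seed length and workspace are $O(w\log N)$. Each bad event is decided by a program that reads the functions one at a time and keeps at most $n+1$ counters. There are $2^{\tO(n)}$ bad events. So for a suitable $w=\tO(n)$, some seed avoids all of them, and we search for it. \qed

\end{document}
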